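\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vd}{vdim}
\DeclareMathOperator{\Var}{Var}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\lHom}{\mathscr{H}\kern-0.25em\mathit{om}}
\newcommand{\lEnd}{\mathscr{E}\kern-0.1em\mathit{nd}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathrm{Q}}
\newcommand{\HH}{\mathrm{H}}
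\newcommand{\OO}{\mathscr{O}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\ns}{\boldsymbol{s}}
\newcommand{\nd}{\boldsymbol{d}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\nq}{\boldsymbol{q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Hyperquot schemes as zero loci]{Hyperquot schemes on curves as zero loci:\\ a short construction of the virtual class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Monavari and Ricolfi that the hyperquot scheme of a vector bundle on a smooth projective curve has a perfect obstruction theory. Allowing the inclusions in a flag of subsheaves to have poles produces a smooth scheme, and the hyperquot scheme is the locus where the polar parts vanish. The obstruction theory is the derivative of this equation. We also recover their formulas for the motive, by an induction on the rank that uses no torus action.
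\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Fix an algebraically closed field $\bfk$ of any characteristic, a smooth connected projective curve $C$ of genus $g$ over $\bfk$, and a vector bundle $E$ of rank $r$ on $C$. Given integers $\ns=(s_1,\dots,s_l)$ with $0\le s_1\le\dots\le s_l\le r$ and $\nd=(d_1,\dots,d_l)$, the \emph{hyperquot scheme}
\[
\QQ=\Quot_C(E,\ns,\nd)
\]
is the projective moduli scheme of flags of subsheaves $K_l\subset\dots\subset K_1\subset K_0=E$ such that $T_i=E/K_i$ has rank $s_i$ and degree $d_i$; see \cite[Sec.~2.A.1]{HL}.

The main theorem of Monavari--Ricolfi \cite{MR} equips $\QQ$ with an explicit perfect obstruction theory. Our purpose is to reduce that theorem to the first example of the subject, the zero locus of a section of a vector bundle on a smooth scheme.

Replace the inclusions $K_i\subset K_{i-1}$ by injections $K_i\to K_{i-1}(D)$, where $D$ is a large effective divisor. The resulting moduli space is again a hyperquot scheme. It is smooth near $\QQ$, because bundles on a curve always lift to infinitesimal extensions, and so do maps that are allowed enough poles. Inside it, $\QQ$ is defined by the absence of poles. What remains is one first order calculation.

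\subsection{Statements of the main results}
Write $\pi\colon\QQ\times C\to\QQ$ for the projection and $\CK_l\subset\dots\subset\CK_0=E_{\QQ}$ for the universal flag, with inclusions $\iota_i\colon\CK_i\to\CK_{i-1}$. Put $s_0=0$, $s_{l+1}=r$ and $r_i=r-s_i$.

\begin{thm}[Theorem \ref{thm:pot}, Corollary \ref{cor:vir}]\label{main:pot}
The scheme $\QQ$ is the zero locus of a section of a vector bundle on a smooth quasiprojective scheme. The associated perfect obstruction theory is
\[
\BE_{\QQ}=\Cone\Biggl(\bigoplus_{i=1}^l\RR\lHom_\pi(\CK_i,\CK_i)\xrightarrow{\ \partial\ }\bigoplus_{i=1}^{l}\RR\lHom_\pi(\CK_i,\CK_{i-1})\Biggr)^{\!\vee}\longrightarrow\BL_{\QQ},
\]
where $\partial(a)_i=\iota_ia_i-a_{i-1}\iota_i$ and $a_0=0$. It gives classes $[\QQ]^{\vir}\in A_{\vd}(\QQ)$ and $\OO_{\QQ}^{\vir}\in K_0(\QQ)$, with
\[
\vd=(1-g)\dim\Flag(\ns,r)+\sum_{i=1}^ld_i(s_{i+1}-s_{i-1})-s_l\deg E.
\]
\end{thm}

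Here $\Flag(\ns,r)$ is the variety of flags of subspaces of codimensions $s_1,\dots,s_l$ in $\bfk^r$. Theorem \ref{main:pot} is the theorem of \cite{MR}, with its first sentence added and the arrow $\partial$ spelled out as in \cite[Sec.~2.1]{OSX}. Its proof is contained in Sections \ref{sec:hyperquot} and \ref{sec:pot}.

The last two sections recover the other theorems in the introduction of \cite{MR}. We call $\QQ$ \emph{unobstructed} if $h^1(\BE_{\QQ}^\vee)=0$.

\begin{thm}[Proposition \ref{prop:smooth}]\label{main:smooth}
If $C=\BP^1$ and $E$ is a twist of $\OO^{\oplus n}\oplus\OO(1)^{\oplus m}$ by a line bundle, then every $\Quot_{\BP^1}(E,\ns,\nd)$ is smooth and unobstructed.
\end{thm}

Let $\BL=[\mathbb A^1]\in K_0(\Var_\bfk)$, and consider the series
\[
\zeta_C(t)=\sum_{n\ge0}[C^{(n)}]t^n,\qquad \mathsf Z_{C,E,\ns}(\nq)=\sum_{\nd}[\Quot_C(E,\ns,\nd)]\,q_1^{d_1}\cdots q_l^{d_l}.
\]
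Suppose that $E=L_1\oplus\dots\oplus L_r$ is a sum of line bundles. Let $W_{\ns}$ be the set of maps $w\colon\{1,\dots,r\}\to\{0,\dots,l\}$ taking each value $j$ exactly $m_j=s_{j+1}-s_j$ times, and put
\begin{align*}
c(w)&=\sum_{a<b,\ w(a)>w(b)}(\deg L_b-\deg L_a+1-g),\\
e(w,a,i)&=\#\{b>a: i-1\le w(b)<w(a)\}+\#\{b<a: i\le w(b)\le w(a)\}.
\end{align*}

\begin{thm}[Theorems \ref{thm:motive} and \ref{thm:genus0}]\label{main:motive}
If $\Quot_C(E,\ns,\nd)$ is unobstructed for all $\nd$, then $\mathsf Z_{C,E,\ns}(\nq)$ is the rational function
\begin{equation}\label{eq:sum}
\sum_{w\in W_{\ns}}\BL^{c(w)}\prod_{a=1}^r\Biggl((q_{w(a)+1}\cdots q_l)^{\deg L_a}\prod_{i=1}^{w(a)}\zeta_C\bigl(\BL^{e(w,a,i)}q_i\cdots q_{w(a)}\bigr)\Biggr).
\end{equation}
For $C=\BP^1$ and $E=\OO^{\oplus r}$ it equals
\begin{equation}\label{eq:product}
[\Flag(\ns,r)]\prod_{1\le i\le j\le l}\ \prod_{\alpha=r_{j+1}+1}^{r_j}\frac{1}{(1-\BL^{r_i-\alpha}q_i\cdots q_j)(1-\BL^{r_{i-1}-\alpha+1}q_i\cdots q_j)}.
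\end{equation}
\end{thm}

Remark \ref{rmk:dictionary} translates \eqref{eq:sum} into the notation of \cite{MR}. Their formula for Euler characteristics is Corollary \ref{cor:euler}.

\subsection{Relation with earlier work}

\subsubsection{Other constructions}
The proof in \cite[Sec.~3]{MR} realises $\QQ$ as an open part of an abelian cone over a product of Artin stacks of bundles. It applies a lemma of Sinha and Scattareggia to get a relative obstruction theory, and rewrites this by Grothendieck--Verdier duality. It then passes to an absolute theory using the cotangent complex of the stack of bundles. Ontani--Sinha--Xu \cite[Sec.~2.1]{OSX} take the same route in families, and note that one may instead compose obstruction theories of relative Quot schemes. For trivial $E$, the theory of quasimaps \cite{CKM} also applies. Monavari--Pavia--Ricolfi \cite{MPR} use derived geometry to construct an obstruction theory, not perfect in general, for hyperquot schemes in any dimension.

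The proof below uses none of these tools, nor the known case $l=1$. Beyond the existence of hyperquot schemes, it needs the fibrewise flatness criterion, Serre vanishing, cohomology and base change, and the infinitesimal criterion for smoothness.

\subsubsection{Twisting by a divisor}
The embedding we use is not new. For $l=1$ and trivial $E$, Marian--Oprea \cite[Thm.~2]{MO} prove that twisting subsheaves by $\OO(-p)$ is compatible with virtual classes. In \cite[Rem.~1]{MO} they deduce that their class is that of a zero locus in a Quot scheme of large degree, which is a local complete intersection. This is the closest precedent for our argument. The compatibility is extended to hyperquot schemes in \cite[Sec.~2.3]{OSX}. In both papers the virtual class is first constructed by other means. Ciocan-Fontanine--Kim \cite{CK} describe virtual classes of quasimaps to complete intersections by a related embedding in a smooth stack. Our contribution is to use the twist to \emph{construct} the obstruction theory, for every $l$ and $E$, and to read off the complex $\BE_{\QQ}$ from one short exact sequence of sheaves.

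\subsubsection{Motives}
In \cite{MR}, formula \eqref{eq:sum} comes from a Bia{\l}ynicki-Birula decomposition and a case analysis of tangent weights. We use instead the stratification attached to a direct sum, which for ordinary Quot schemes is in Bifet--Ghione--Letizia \cite[Sec.~3]{BGL}. Formula \eqref{eq:product} is deduced in \cite{MR} from an identity of Chen \cite[Prop.~5]{Chen}. We prove it in full. The induction is Chen's, and the residue theorem replaces her final polynomial calculation.

\subsection{Conventions}
Schemes are separated and of finite type over $\bfk$. Every projection $B\times C\to B$ is called $\pi$, and $\RR\lHom_\pi=\RR\pi_*\RR\lHom$. We write $E_B$ for the pullback of $E$ to $B\times C$, and $B[\eps]$ for the base change of $B$ to $\bfk[\eps]/(\eps^2)$. We set $d_0=0$ and $T_0=0$.

\section{Hyperquot scheme}\label{sec:hyperquot}

\subsection{Chains with poles}
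Let $D\ge0$ be a divisor on $C$. A \emph{$D$-chain} over a scheme $B$ consists of vector bundles $K_1,\dots,K_l$ on $B\times C$, with $K_i$ of rank $r_i$ and fibre degree $\deg E-d_i$, and maps
\[
\iota_i\colon K_i\longrightarrow K_{i-1}(D),\qquad 1\le i\le l,\qquad K_0=E_B,
\]
that are injective on every fibre of $\pi$. Isomorphisms of $D$-chains are required to be the identity on $K_0$.

\begin{lemma}\label{lem:rep}
The functor of isomorphism classes of $D$-chains is represented by
\[
\QQ_D=\Quot_C\bigl(E,\ns,(d_i+i\,r_i\deg D)_i\bigr).
\]
In particular, $\QQ$ represents $0$-chains.
\end{lemma}

\begin{proof}
Replacing $K_i$ with $K_i(-iD)$ reduces us to $D=0$. By the fibrewise flatness criterion, a map of vector bundles on $B\times C$ is injective on all fibres if and only if it is injective with $B$-flat cokernel. So a $0$-chain gives a flag of subsheaves of $E_B$ with flat quotients. Conversely, the members of such a flag are $B$-flat and restrict to subsheaves of $E$ on the fibres. They are therefore locally free, and form a $0$-chain.
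\end{proof}

\subsection{Tangent vectors}
To a $D$-chain we attach the vector bundles
\[
\CA=\bigoplus_{i=1}^l\lEnd(K_i),\qquad \CH=\bigoplus_{i=1}^l\lHom(K_i,K_{i-1}),
\]
so that $\iota=(\iota_i)_i$ is a section of $\CH(D)$. Define
\[
\partial\colon\CA\to\CH(D),\qquad\partial(a)_i=\iota_ia_i-a_{i-1}\iota_i\quad(a_0=0).
\]
Since the $\iota_i$ are injective, $\partial(a)=0$ forces $a_1=0$, then $a_2=0$, and so on. Thus $\partial$ is injective. We put $\CN_D=\CH(D)/\partial\CA$.

\begin{lemma}\label{lem:tangent}
Let $f\colon B\to\QQ_D$ classify a $D$-chain $(K_\bullet,\iota)$. Then
\[
\lHom(f^*\Omega_{\QQ_D},\OO_B)\cong\pi_*\CN_D.
\]
Where a section of $\CN_D$ is represented by a local section $\varphi$ of $\CH(D)$, the corresponding first order deformation is $(K_\bullet[\eps],\iota+\eps\varphi)$.
\end{lemma}

\begin{proof}
For $U\subset B\times C$ open, let $\mathsf{Def}(U)$ be the set of isomorphism classes of extensions of the bundles $K_i|_U$ and the maps $\iota_i|_U$ to $U[\eps]$, with $K_0$ extended trivially. The extended maps are again injective, so an isomorphism between two extensions is unique if it exists. Hence $\mathsf{Def}$ is a sheaf. By Lemma \ref{lem:rep}, $\pi_*\mathsf{Def}$ is the sheaf of extensions of $f$ to $B[\eps]$, which is $\lHom(f^*\Omega_{\QQ_D},\OO_B)$.

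Deformations of vector bundles are locally trivial, so
\[
\CH(D)\longrightarrow\mathsf{Def},\qquad\varphi\longmapsto(K_\bullet[\eps],\iota+\eps\varphi),
\]
is a surjection of sheaves. Two sections $\varphi,\varphi'$ have the same image exactly when there is a section $a$ of $\CA$ with
\[
(1+\eps a_{i-1})(\iota_i+\eps\varphi_i)=(\iota_i+\eps\varphi_i')(1+\eps a_i)\qquad\text{for all }i,
\]
that is, with $\varphi-\varphi'=\partial(a)$. So $\mathsf{Def}=\CN_D$. The identification is $\OO_B$-linear: tangent vectors are scaled and added by the substitutions $\eps\mapsto\lambda\eps$ and $\eps_1,\eps_2\mapsto\eps$, and these scale and add the sections $\varphi$.
\end{proof}

\section{Perfect obstruction theory}\label{sec:pot}

\subsection{Obstruction theory of a zero locus}\label{sec:zero}
Let $X$ be a closed subscheme of a smooth scheme $M$, with ideal $\mathscr I$. Its truncated cotangent complex is $\BL_X=[\mathscr I/\mathscr I^2\to\Omega_M|_X]$, in degrees $-1$ and $0$. A \emph{perfect obstruction theory} \cite{BF} is a morphism $\BE\to\BL_X$ in the derived category that is bijective on $h^0$ and surjective on $h^{-1}$, with $\BE$ perfect of amplitude $[-1,0]$.

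Suppose that $X$ is the zero scheme of a section $\tau$ of a vector bundle $V$ on $M$. The derivative $\mathrm d\tau\colon T_M|_X\to V|_X$ is defined by $v^*\tau=\eps\,\mathrm d\tau(v)$, for $v\colon B[\eps]\to M$ extending an open inclusion $B\subset X$. The surjection $V^*|_X\to\mathscr I/\mathscr I^2$ and the identity of $\Omega_M|_X$ form a map of complexes
\begin{equation}\label{eq:basic}
\bigl[T_M|_X\xrightarrow{\ \mathrm d\tau\ }V|_X\bigr]^\vee=\bigl[V^*|_X\to\Omega_M|_X\bigr]\longrightarrow\BL_X,
\end{equation}
which is therefore a perfect obstruction theory.

\subsection{Perfect obstruction theory on hyperquot}

\begin{theorem}\label{thm:pot}
There are a smooth quasiprojective scheme $M$, a vector bundle $V$ on $M$ and a section $\tau$ of $V$ with zero scheme $\QQ$, such that
\[
\bigl[T_M|_{\QQ}\xrightarrow{\ \mathrm d\tau\ }V|_{\QQ}\bigr]\cong\Cone\bigl(\RR\pi_*\CA\xrightarrow{\ \partial\ }\RR\pi_*\CH\bigr)
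\]
in the derived category of $\QQ$. Hence \eqref{eq:basic} is a perfect obstruction theory $\BE_{\QQ}\to\BL_{\QQ}$.
\end{theorem}

\begin{proof}
By Serre vanishing, we can choose $D\ge0$ such that $R^1\pi_*\CH(D)=0$ for the universal $0$-chain on $\QQ\times C$. As $R^1\pi_*$ commutes with base change, $\HH^1$ of $\CH(D)$ vanishes on each fibre. Let
\[
M=\{z\in\QQ_D:\HH^1(C,\CH_z(D))=0\},
\]
where $\CH$ is now formed from the universal $D$-chain. This is open in $\QQ_D$ by semicontinuity.

\smallskip\noindent
\emph{Step 1: $M$ is smooth.} Let $R'\to R$ be a surjection of local artinian $\bfk$-algebras with kernel $\bfk$. Take a $D$-chain over $R$ with closed fibre $z\in M$. Its bundles lift to $R'$, as the obstructions lie in $\HH^2(C,\CA_z)=0$. Once they are lifted, the section $\iota$ of $\CH(D)$ lifts, as the obstruction lies in $\HH^1(C,\CH_z(D))=0$. The closed fibre is unchanged, so the lift is an $R'$-point of $M$.

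\smallskip\noindent
\emph{Step 2: $\QQ$ is a zero locus in $M$.} The sheaf $\CH(D)/\CH$ is a vector bundle on $M\times D$, which is finite and flat over $M$. So
\[
V=\pi_*\bigl(\CH(D)/\CH\bigr)
\]
is a vector bundle whose formation commutes with base change. Let $\tau\in\HH^0(M,V)$ be the polar part of $\iota$, that is, its class modulo $\CH$. A morphism $B\to M$ pulls $\tau$ back to zero if and only if every $\iota_i$ over $B$ lands in $K_{i-1}$, that is, the $D$-chain is a $0$-chain. By the choice of $D$, every $0$-chain arises in this way. So the zero scheme of $\tau$ represents $0$-chains, and it is $\QQ$ by Lemma \ref{lem:rep}.

\smallskip\noindent
\emph{Step 3: the derivative of $\tau$.} On $\QQ\times C$ the map $\partial$ lands in $\CH$. With $\CN=\CH/\partial\CA$, we get an exact sequence
\begin{equation}\label{eq:key}
0\longrightarrow\CN\longrightarrow\CN_D\xrightarrow{\ p\ }\CH(D)/\CH\longrightarrow0.
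\end{equation}
Lemma \ref{lem:tangent} gives $\pi_*\CN_D=T_M|_{\QQ}$. Since $\iota$ has no poles over $\QQ$, the polar part of $\iota+\eps\varphi$ is $\eps$ times that of $\varphi$. In other words, $\mathrm d\tau=\pi_*p$.

The last two sheaves in \eqref{eq:key} have no higher direct images. Indeed, $\CN_D$ is a quotient of $\CH(D)$ and $\pi$ has one-dimensional fibres, while $\CH(D)/\CH$ has support finite over $\QQ$. Therefore
\[
\bigl[T_M|_{\QQ}\xrightarrow{\ \mathrm d\tau\ }V|_{\QQ}\bigr]\cong\RR\pi_*\CN\cong\Cone\bigl(\RR\pi_*\CA\xrightarrow{\ \partial\ }\RR\pi_*\CH\bigr),
\]
where the second isomorphism holds because $\partial$ is injective. The $\CK_i$ are locally free, so the last complex is the cone in Theorem \ref{main:pot}.
\end{proof}

\subsection{Virtual structure}

\begin{corollary}\label{cor:vir}
There are a virtual class $[\QQ]^{\vir}\in A_{\vd}(\QQ)$ and a virtual structure sheaf $\OO^{\vir}_{\QQ}\in K_0(\QQ)$, with $\vd$ as in Theorem \ref{main:pot}.
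\end{corollary}

\begin{proof}
By \cite[Sec.~5]{BF}, a perfect obstruction theory $\BE$ given by a two-term complex of vector bundles defines both classes, with $\vd=\rk\BE$. In our case they are the intersections, in Chow groups and in $K$-theory, of the normal cone $C_{\QQ/M}\subset V|_{\QQ}$ with the zero section. At any closed point of $\QQ$, Riemann--Roch gives
\begin{align*}
\rk\BE_{\QQ}&=\chi(\CH)-\chi(\CA)=\sum_{i=1}^l\chi(K_i,K_{i-1}/K_i)\\
&=\sum_{i=1}^l\Bigl((1-g)\,r_i(s_i-s_{i-1})+r_i(d_i-d_{i-1})+(d_i-\deg E)(s_i-s_{i-1})\Bigr).
\end{align*}
The coefficient of $1-g$ is $\sum_ir_i(r_{i-1}-r_i)=\dim\Flag(\ns,r)$, and that of $\deg E$ is $-s_l$. The coefficient of $d_i$ is $r_i-r_{i+1}+s_i-s_{i-1}=s_{i+1}-s_{i-1}$.
\end{proof}

This completes the proof of Theorem \ref{main:pot}.

\section{Smoothness of hyperquot schemes}

\subsection{The obstruction spaces}
We have seen that $\BE_{\QQ}^\vee=\RR\pi_*\CN$ for a single sheaf $\CN$. We now describe this sheaf in terms of quotients. Take two families over $B$ of flags of length $l$, possibly in different bundles. Let $I_\bullet$ be the subsheaves of the first and $T_\bullet$ the quotients of the second. Define $\CN(I,T)$ by the exact sequence
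\begin{equation}\label{eq:Delta}
0\to\CN(I,T)\to\bigoplus_{i=1}^l\lHom(I_i,T_i)\xrightarrow{\ \Delta\ }\bigoplus_{i=1}^l\lHom(I_i,T_{i-1})\to0,
\end{equation}
where $\Delta(\delta)_i$ is $\delta_{i-1}|_{I_i}$ minus the composite of $\delta_i$ with $T_i\to T_{i-1}$, and $\delta_0=0$. The map $\Delta$ is onto because it is triangular with surjective diagonal entries, the $I_i$ being locally free. Its source and target are $B$-flat, so $\CN(I,T)$ is $B$-flat and commutes with base change.

\begin{lemma}\label{lem:N}
For a family of flags $K_\bullet\subset E_B$ with quotients $T_\bullet$, one has $\CH/\partial\CA\cong\CN(K,T)$.
\end{lemma}

\begin{proof}
Regard $\CA$ and $\CH$ as subsheaves of $\mathcal G=\bigoplus_i\lHom(K_i,E_B)$. Then $\partial$ extends to the unipotent automorphism $\Theta(u)_i=u_i-u_{i-1}|_{K_i}$ of $\mathcal G$, where $u_0=0$. Hence $\CH/\partial\CA\cong\Theta^{-1}(\CH)/\CA$. This subsheaf of $\mathcal G/\CA=\bigoplus_i\lHom(K_i,T_i)$ is defined by the conditions $u_i\equiv u_{i-1}|_{K_i}$ modulo $K_{i-1}$, so it is $\ker\Delta$.
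\end{proof}

By base change, $\QQ$ is unobstructed if and only if $\HH^1(C,\CN(K,T))=0$ at every closed point. In that case $\mathrm d\tau$ is surjective, so $\QQ$ is smooth.

\begin{remark}
Pushing \eqref{eq:Delta} forward gives $\BE_{\QQ}\cong\Cone(\RR\pi_*\Delta)^\vee[1]$. This isomorphism is stated as an expectation in \cite[Sec.~3.2]{MR} and assumed in \cite[App.~A]{MR}.
\end{remark}

\subsection{Smoothness in genus 0}

\begin{prop}\label{prop:smooth}
If $\HH^1(C,\lEnd E)=0$, then $\QQ$ is smooth and unobstructed. This applies to the bundles in Theorem \ref{main:smooth}.
\end{prop}

\begin{proof}
At a closed point of $\QQ$, consider the map $\lEnd E\to\CN(K,T)$ sending $u$ to the induced maps $K_i\to T_i$. It is onto at the generic point of $C$. To see this, take $\delta\in\ker\Delta$ and a basis adapted to the flag. For a basis vector $v$, let $j$ be the largest index with $v\in K_j$, and let $u(v)$ be any lift of $\delta_j(v)$. Then $u$ induces $\delta$.

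A generically surjective map of coherent sheaves on a curve is surjective on $\HH^1$, so $\HH^1(C,\CN(K,T))=0$. In Theorem \ref{main:smooth}, $\lEnd E$ is a sum of copies of $\OO$ and $\OO(\pm1)$ on $\BP^1$, so the hypothesis holds.
\end{proof}

\section{Motives of hyperquot schemes}

\subsection{Splitting off a line bundle}
If a morphism $X\to Y$ is bijective on $\kappa$-points for every field $\kappa\supset\bfk$, then $[X]=[Y]$ in $K_0(\Var_\bfk)$. Indeed, lifting a generic point gives a section over a nonempty open subset of $Y_{\mathrm{red}}$. Its image is the whole preimage of that subset, and one concludes by noetherian induction.

Let $E=L\oplus E'$, with $L$ a line bundle. For $0\le j\le l$ with $m_j>0$ and $\nn\in\BZ_{\ge0}^j$, define $\QQ'_{j,\nn}=\Quot_C(E',\ns',\nd')$ by
\begin{equation}\label{eq:primed}
(s_i',d_i')=\begin{cases}(s_i,\ d_i-n_1-\dots-n_i)&\text{if }i\le j,\\ (s_i-1,\ d_i-\deg L)&\text{if }i>j.\end{cases}
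\end{equation}
Only finitely many of these schemes are nonempty, since quotients of $E'$ have degree bounded below.

\begin{prop}\label{prop:split}
If $\QQ$ is unobstructed, then so is every $\QQ'_{j,\nn}$, and
\[
[\QQ]=\sum_{j,\nn}\BL^{\rho}\,[C^{(n_1)}]\cdots[C^{(n_j)}]\,[\QQ'_{j,\nn}].
\]
The sum runs over the nonempty $\QQ'_{j,\nn}$, and the exponent is the nonnegative integer
\begin{equation}\label{eq:rho}
\rho=d_j'+s_j'(1-g-\deg L)+\sum_{i=1}^jn_i(s_j'-s_{i-1}').
\end{equation}
\end{prop}

\begin{proof}
Let $K_\bullet\subset E$ be a point of $\QQ$ over any field $\kappa\supset\bfk$. Put $K_i'=K_i\cap E'$ and $T_i'=E'/K_i'$, and let $I_i\subset L$ be the projection of $K_i$. Then $K_i/K_i'\subset I_i\oplus T_i'$ is the graph of a map $\delta_i\colon I_i\to T_i'$. Given the flags $I_\bullet$ and $K'_\bullet$, the subsheaves defined by such graphs are nested exactly when $\Delta(\delta)=0$. So flags in $E$ correspond bijectively to triples
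\[
\bigl(I_\bullet\subset L,\quad K'_\bullet\subset E',\quad\delta\in\HH^0(\CN(I,T'))\bigr).
\]
Let $j\ge0$ be the largest index with $I_j\ne0$. For $i\le j$ we have $I_i=L(-D_1-\dots-D_i)$, with $D_i$ effective of some degree $n_i$. The pairs $(I_\bullet,K'_\bullet)$ with given $j$ and $\nn$ are thus parametrised by
\[
S=C^{(n_1)}\times\dots\times C^{(n_j)}\times\QQ'_{j,\nn}.
\]

For a closed point of $S$, the split flag $I_\bullet\oplus K'_\bullet$ lies in $\QQ$, and its sheaf $\CN(K,T)$ has $\CN(K',T')$ and $\CN(I,T')$ as direct summands. So both have vanishing $\HH^1$. The first vanishing says that $\QQ'_{j,\nn}$ is unobstructed. By the second, $\pi_*\CN(I,T')$ is a vector bundle on $S$ that commutes with base change. By \eqref{eq:Delta} and Riemann--Roch, its rank is
\begin{multline*}
\sum_{i=1}^j\bigl(\chi(I_i,T_i')-\chi(I_i,T'_{i-1})\bigr)\\
=\sum_{i=1}^j\Bigl(d_i'-d'_{i-1}+(s_i'-s'_{i-1})(1-g-\deg L+n_1+\dots+n_i)\Bigr)=\rho.
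\end{multline*}
Over the total space of this bundle, the graphs of the tautological $\delta_i$ define a family of flags in $E$. Its quotients are flat, being extensions of $L/I_i$ by $T_i'$. We obtain a morphism from the disjoint union of these total spaces to $\QQ$, and it is bijective on $\kappa$-points for all $\kappa$.
\end{proof}

\subsection{Motivic partition function}

\begin{theorem}\label{thm:motive}
Let $E=L_1\oplus\dots\oplus L_r$. For each $\nd$ such that $\QQ$ is unobstructed, $[\QQ]$ is the coefficient of $q_1^{d_1}\cdots q_l^{d_l}$ in \eqref{eq:sum}. In each term contributing to this coefficient, the total exponent of $\BL$ is nonnegative.
\end{theorem}

\begin{proof}
Use Proposition \ref{prop:split} to remove $L_1,\dots,L_r$ in turn. We end with the zero bundle, whose hyperquot scheme is a point in degree $\boldsymbol0$ and is empty otherwise. Write $w(a)$ and $(n_{a,i})_{1\le i\le w(a)}$ for the data $j$ and $\nn$ chosen when removing $L_a$. By \eqref{eq:primed}, the ranks and degrees left after this step are
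\begin{equation}\label{eq:left}
s_k'=\#\{b>a:w(b)<k\},\qquad d_k'=\sum_{\substack{b>a\\ w(b)<k}}\deg L_b+\sum_{\substack{b>a\\ w(b)\ge k}}(n_{b,1}+\dots+n_{b,k}).
\end{equation}
Taking $a=0$, we see that the allowed choices are those with $w\in W_{\ns}$ and
\[
q_1^{d_1}\cdots q_l^{d_l}=\prod_{a=1}^r\Biggl((q_{w(a)+1}\cdots q_l)^{\deg L_a}\prod_{i=1}^{w(a)}(q_i\cdots q_{w(a)})^{n_{a,i}}\Biggr).
\]
Each choice contributes $\prod_{a,i}[C^{(n_{a,i})}]$ times a power of $\BL$, whose exponent is the sum of the $r$ numbers \eqref{eq:rho}. Substitute \eqref{eq:left} into this sum. The part free of the $n_{a,i}$ is $c(w)$. The variable $n_{a,i}$ occurs at step $a$ with coefficient $\#\{b>a:i-1\le w(b)<w(a)\}$. It also occurs once, through $d'_{w(b)}$, at each step $b<a$ with $i\le w(b)\le w(a)$. So the exponent is $c(w)+\sum_{a,i}e(w,a,i)\,n_{a,i}$, as in \eqref{eq:sum}.
\end{proof}

The rationality in Theorem \ref{main:motive} follows from Kapranov's theorem \cite{Kap} that $(1-t)(1-\BL t)\zeta_C(t)$ is a polynomial.

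\begin{remark}\label{rmk:dictionary}
The sum in \cite{MR} runs over the permutations $\sigma$ that increase on each block $r_{j+1}<\alpha\le r_j$, for $0\le j\le l$. These correspond bijectively to $w\in W_{\ns}$, by setting $w(\sigma(\alpha))=j$ on the $j$-th block. Their exponent $h_2^\sigma(j,g,\deg L_1,\dots,\deg L_r)$ is by definition the part of $c(w)$ with $w(a)=j$. For $a=\sigma(\alpha)$ and $j=w(a)$, the number $e(w,a,i)$ is the sum of
\begin{gather*}
\#\{b>a:w(b)=i-1\}=h_0^\sigma(i,\alpha),\qquad \#\{b:i\le w(b)<j\}=r_i-r_j,\\
\#\{b<a:w(b)=j\}=\alpha-r_{j+1}-1.
\end{gather*}
So \eqref{eq:sum} agrees with their formula term by term.
\end{remark}

\begin{corollary}\label{cor:euler}
Let $\bfk=\mathbb C$ and $E=L_1\oplus\dots\oplus L_r$. With no assumption on obstructions, the generating series of the topological Euler characteristics of the schemes $\Quot_C(E,\ns,\nd)$ is
\[
\Biggl(\sum_{w\in W_{\ns}}\prod_{a=1}^r(q_{w(a)+1}\cdots q_l)^{\deg L_a}\Biggr)\prod_{1\le i\le j\le l}(1-q_i\cdots q_j)^{(2g-2)(r_j-r_{j+1})}.
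\]
\end{corollary}

\begin{proof}
In the proof of Proposition \ref{prop:split}, cut $S$ into reduced strata on which $h^0(C,\CN(I,T'))$ is constant. Over each stratum the spaces $\HH^0$ form a vector bundle, by Grauert's theorem. So Proposition \ref{prop:split} and Theorem \ref{thm:motive} give the Euler characteristic unconditionally, with $\BL$ replaced by $1$. Then $\zeta_C(t)$ becomes $(1-t)^{2g-2}$, by Macdonald's formula \cite{Mac}.
\end{proof}

\subsection{Genus 0}

\begin{theorem}\label{thm:genus0}
The series $\mathsf Z_{\ns}=\mathsf Z_{\BP^1,\OO^{\oplus r},\ns}(\nq)$ equals \eqref{eq:product}.
\end{theorem}

\begin{proof}
Introduce variables $t$ and $q_0$, and for $0\le j\le l$ put
\[
x_j=t^{s_j}q_0q_1\cdots q_j,\qquad y_j=t^{m_j}x_j.
\]
Only ratios of these will occur, so nothing depends on $q_0$. Since $\zeta_{\BP^1}(u)=1/((1-u)(1-\BL u))$, Propositions \ref{prop:smooth} and \ref{prop:split} give, at $t=\BL$,
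\begin{equation}\label{eq:recursion}
\mathsf Z_{\ns}=\sum_{k\,:\,m_k>0}t^{s_k}\prod_{a=0}^{k-1}\frac1{(1-x_k/x_a)(1-tx_k/x_a)}\cdot\mathsf Z_{\ns'}\big|_{q_k\mapsto tq_k}.
\end{equation}
Here $\ns'$ is obtained by lowering $m_k$, and hence $r$, by one. On the other hand, put $(t)_m=(1-t)\cdots(1-t^m)$ and
\[
P_{\ns}=\frac{(t)_r}{(t)_{m_0}\cdots(t)_{m_l}}\prod_{0\le a<j\le l}\ \prod_{h=0}^{m_j-1}\frac1{(1-t^hx_j/y_a)(1-t^{h+1}x_j/x_a)}\ \in\ \BZ[t][\![q_1,\dots,q_l]\!].
\]
The first factor is the polynomial counting Schubert cells of $\Flag(\ns,r)$ by dimension. Setting $i=a+1$ and $\alpha=r_j-h$ shows that $P_{\ns}$ specialises to \eqref{eq:product} at $t=\BL$. For $r=0$ we have $\mathsf Z_{\ns}=P_{\ns}=1$. So it suffices to check that the $P_{\ns}$ satisfy \eqref{eq:recursion}, and we may do this in the field $\mathbb Q(t,q_0,\dots,q_l)$.

Lowering $m_k$ and substituting $q_k\mapsto tq_k$ multiplies $x_k$ by $t$, and fixes the other $x_j$ and all the $y_j$. Hence
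\[
\frac{P_{\ns'}|_{q_k\mapsto tq_k}}{P_{\ns}}=\frac{1-y_k/x_k}{1-t^r}\prod_{a<k}\Bigl(1-\frac{x_k}{y_a}\Bigr)\Bigl(1-\frac{tx_k}{x_a}\Bigr)\prod_{j>k}\frac{x_k-y_j}{x_k-x_j}.
\]
As $t^{s_k}=\prod_{a<k}y_a/x_a$, the recursion for $P_{\ns}$ becomes
\[
1-t^r=\sum_{k=0}^l\frac{x_k-y_k}{x_k}\prod_{a\ne k}\frac{x_k-y_a}{x_k-x_a},
\]
where the terms with $m_k=0$ vanish. This is the residue theorem for the form
\[
\prod_{a=0}^l\frac{u-y_a}{u-x_a}\cdot\frac{\mathrm du}{u},
\]
whose residue is $t^r$ at $0$, is $-1$ at $\infty$, and is the $k$-th summand at $x_k$.
\end{proof}

\end{document}
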